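\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[$L^p$-cohomology and integration over flats]
{Non-vanishing for $L^p$-cohomology of semisimple Lie groups by integration over flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourdon and R\'emy proved that, for large $p$, the $L^p$-cohomology of a semisimple Lie group vanishes above the real rank, and that its reduced $L^p$-cohomology is non-zero in degree equal to the rank. We give a short proof, with the same range of exponents. A single contracting flow provides both the vanishing and a cocycle in the rank degree. This cocycle is detected by its integrals over the maximal flats through a point. No spectral sequence, duality or classification is needed.

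\vspace*{2mm}
\noindent 2020 Mathematics Subject Classification: 22E41, 22E30, 53C35.

\vspace*{2mm}
\noindent Keywords and phrases: $L^p$-cohomology, semisimple Lie group, symmetric space, maximal flat, polar coordinates.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\parskip}{\medskipamount}

\section*{Introduction}

Throughout this note, $p$ belongs to $(1,+\infty)$ and, as in \cite{BR2}, Lie groups are connected.

The \emph{continuous $L^p$-cohomology} ${\rm H}^*_{\rm ct}(G,L^p(G))$ of a Lie group $G$ is its continuous cohomology with values in $L^p(G)$, where $G$ acts by right translations. Dividing it by the closure of $\{0\}$ gives the \emph{reduced} cohomology $\overline{{\rm H}^*_{\rm ct}}(G,L^p(G))$. When $G$ is semisimple with finite center, both can be computed with differential forms on the associated symmetric space, and this is where we shall work.

\subsection{Semisimple groups and the rank degree}

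M.~Gromov \cite[p.~253]{G} asked whether the $L^p$-cohomology of a semisimple group vanishes below the real rank, and whether it is non-zero at the rank for some $p$. A positive answer to the first question appears in a recent preprint of Saar Bader, Shaked Bader, U.~Bader and R.~Sauer \cite{BBBS}. The second one was settled by M.~Bourdon and B.~R\'emy \cite[Theorem A]{BR2}. Our purpose is to give a simpler proof of their theorem.

Let $\Phi^+$ be a system of positive restricted roots of $G$. For $\alpha\in\Phi^+$, let $m_\alpha$ be its multiplicity and let ${\rm ht}(\alpha)$ be the sum of its coordinates in the basis of simple roots. We set
\[
h=\sum_{\alpha\in\Phi^+}m_\alpha\,{\rm ht}(\alpha).
\]

\begin{maintheorem}[Bourdon--R\'emy]\label{main}
Let $G$ be a semisimple real Lie group of real rank $l$, whose center is finite. For every $p>h$:
\begin{itemize}
\item[{\rm (i)}] $\overline{{\rm H}^l_{\rm ct}}\bigl(G,L^p(G)\bigr)\neq\{0\}$;
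\item[{\rm (ii)}] ${\rm H}^k_{\rm ct}\bigl(G,L^p(G)\bigr)=\{0\}$ for all $k>l$.
\end{itemize}
\end{maintheorem}

Let $G=NAK$ be an Iwasawa decomposition, let $X=G/K$ be the symmetric space with origin $o$, and let $F=A\cdot o$, a flat of dimension $l$. The proof has three steps.

{\it Step 1: contraction (after Pansu)}.--- A regular vector $\xi$ of the Lie algebra of $A$ defines a flow $\varphi_t$ on $X\simeq NA$ which contracts all directions but $l$ of them. For $p>h$, a closed $L^p$ form $\eta$ of degree $>l$ therefore has the $L^p$ primitive $-\iota_\xi\int_0^\infty\varphi_t^*\eta\,dt$. This is (ii).

{\it Step 2: integration over flats}.--- By H\"older's inequality in polar coordinates, an $L^p$ form is integrable on $uF$ for almost every $u\in K$, provided $p$ is large. By Stokes' formula, the integral of a coboundary over almost every $uF$ is zero. The same then holds for limits of coboundaries.

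{\it Step 3: a cocycle}.--- Take a compactly supported $l$-form $\beta$ with $\int_F\beta=1$, and subtract from it the primitive of $d\beta$ given by Step~1. Since $\xi$ is tangent to $F$, the resulting closed form still has integral $1$ over $F$. Its integrals over the nearby flats $uF$ are non-zero by continuity, and Step~2 gives (i).

Besides the basic structure theory of $G$ and the local Sobolev inequality, we quote two classical results: the integration formula in polar coordinates (\ref{polar}) and the van Est isomorphism (Theorem~\ref{vanEst}).

\subsection{Relation to earlier work}

The proof of (i) in \cite{BR2} is the only previous one we know for general $G$. It passes from $G$ to $NA$ by quasi-isometry invariance, and then to the complementary degree by Poincar\'e duality. A spectral sequence from \cite{BR1} reduces the problem to an integrability estimate for currents on a Heintze subgroup. This estimate requires special sets of roots, which are found case by case from Cartan's classification. Steps~2 and~3 replace this chain of arguments.

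Several ideas used below are not new. Step~1 is P.~Pansu's homotopy argument \cite[Proposition 10]{P08}. It also underlies the proof of (ii) in \cite{BR2}, where it is applied in the dual degrees. The cocycle of Step~3 is a close relative of the forms built from boundary data, following Pansu, in \cite[\S1]{BR2} and \cite[\S2]{BR3}. In rank one, Step~2 is the familiar detection of degree one classes by limits along almost every geodesic ray \cite{P89}. The principle of obtaining cycles by averaging flats or apartments which move apart quickly goes back to Gromov \cite[\S8]{G}; A.~L\'opez Neumann \cite{LN}, extending work of J.~Dymara, uses such averages for the top degree cohomology of buildings. Finally, the passage through smooth vectors follows A.~Borel's treatment of the case $p=2$ \cite{Borel}.

Our contribution is the observation that, in any symmetric space of non-compact type, the flats through one point suffice to detect a class, and that Pansu's homotopy supplies a class which they detect.

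\subsection{Remarks}

{\bf 1)} The range of exponents given by \cite[Corollaries 2.4 and 3.4]{BR2} is $p>\sum_\alpha m_\alpha\alpha(v)/\min_\alpha\alpha(v)$, where $\alpha$ runs over $\Phi^+$ and $v$ is any vector of the open Weyl chamber. The smallest value of this ratio is $h$, so the two ranges agree. The bound in (i) is sharp in rank one \cite{P89}, but we make no such claim in higher rank. For ${\rm SL}_3({\bf R})$ one has $h=4$, while the cohomology in degree $2$ is also non-zero for $2<p<4$ \cite{BR3}.

{\bf 2)} For $p>\max\{h,1+\dim N\}$, one may take $r=p$ at the end of Section~\ref{s-proof}. This shows directly that the reduced de Rham $L^p$-cohomology of $NA$ is non-zero in degree $l$, which is \cite[Theorem D]{BR2}. The other solvable groups studied in \cite{BR2} are not treated here, since Step~2 uses the group $K$.

\subsection*{Organization of the paper}

Section~\ref{s-forms} introduces a complex of forms which computes the $L^p$-cohomology of $G$. Sections~\ref{s-vanishing}, \ref{s-criterion} and~\ref{s-proof} carry out the three steps. Appendix~\ref{appendix} checks that our complex is the one given by van Est's theorem.

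\section{Differential forms on the symmetric space}\label{s-forms}

This section fixes the notation and translates Theorem~\ref{main} into a statement about forms.

\subsection{Lie-theoretic notation}

Let $G=NAK$ be as in the introduction; Lie algebras are denoted by the corresponding gothic letters. The group $K$ is compact because $G$ has finite center, and $du$ is its Haar probability measure. We write $\mathfrak n=\bigoplus_{\alpha\in\Phi^+}\mathfrak n_\alpha$ and $n=\dim N=\sum_\alpha m_\alpha$. The space $X=G/K$ has dimension $D=l+n$ and carries the metric given by the Killing form. The map $v\mapsto e^v\cdot o$ is an isometric embedding of the Euclidean space $\mathfrak a$ in $X$, with image $F$. We fix an orientation of $F$.

The group $R=NA$ acts simply transitively on $X$. We identify $X$ with $R$, so that the metric is left-invariant and $F=A$. The subspaces $\mathfrak a$ and $\mathfrak n_\alpha$ of $\mathfrak r$ are pairwise orthogonal. Choose an orthonormal basis $Y_1,\dots,Y_D$ of $\mathfrak r$ such that $Y_1,\dots,Y_l$ lie in $\mathfrak a$ and each other $Y_i$ lies in some $\mathfrak n_\alpha$. We regard elements of $\mathfrak r$ as left-invariant vector fields on $R$, and denote by $\theta_1,\dots,\theta_D$ the coframe dual to $(Y_i)$.

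Let $\xi\in\mathfrak a$ be the vector on which every simple root equals $1$. Then $[\xi,Y_i]=\lambda_iY_i$, where
\begin{equation}\label{weights}
\lambda_i=0\ \text{ for } i\leqslant l,\qquad
\lambda_i\geqslant1\ \text{ for } i>l,\qquad
\sum_i\lambda_i=h.
\end{equation}

\subsection{The complex $W_p^*$}

A $k$-form on $X$ is written $\omega=\sum_If_I\theta_I$, where $I=\{i_1<\dots<i_k\}$ and $\theta_I=\theta_{i_1}\wedge\dots\wedge\theta_{i_k}$. Its pointwise norm is $|\omega|=(\sum_I f_I^2)^{1/2}$, and $\Vert\omega\Vert_p$ is the $L^p$-norm of $|\omega|$ for the Riemannian volume.

\begin{definition}
The space $W_p^k$ consists of the smooth $k$-forms $\omega$ for which all the norms
\[
\Vert\omega\Vert_{p,m}=\sum_I\sum_P\Vert Pf_I\Vert_p\qquad(m\geqslant0)
\]
are finite, where $P$ runs over the words $Y_{i_1}\cdots Y_{i_j}$ with $0\leqslant j\leqslant m$. It is given the topology defined by these norms.
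\end{definition}

The Sobolev inequality on one ball, moved around by left translations, gives $\sup|\omega|\leqslant C\Vert\omega\Vert_{p,D}$, and similar bounds for the derivatives. Hence $W_p^k$ is a Fr\'echet space, and
\begin{equation}\label{sobolev}
\Vert\omega\Vert_r\leqslant C_r\Vert\omega\Vert_{p,D}\qquad\text{for every } r\geqslant p.
\end{equation}
The forms $d\theta_I$ and $\iota_\xi\theta_I$ have constant coefficients, so the differential $d$ and the interior product $\iota_\xi$ act continuously on $W_p^*$.

\begin{proposition}\label{comparison}
For every $k$, the topological vector spaces ${\rm H}^k_{\rm ct}(G,L^p(G))$ and ${\rm H}^k(W_p^*,d)$ are isomorphic. Hence so are their reduced quotients.
\end{proposition}

This is van Est's theorem written in the frame $(Y_i)$; see Appendix~\ref{appendix}. If $l=0$, then $X$ is a point and Theorem~\ref{main} follows at once. We assume from now on that $l\geqslant1$.

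\section{Vanishing above the rank}\label{s-vanishing}

Let $\varphi_t(x)=xe^{t\xi}$ be the flow of $\xi$ on $R$. In view of Proposition~\ref{comparison}, the next statement proves Theorem~\ref{main}(ii).

\begin{proposition}\label{primitive}
Let $p>h$ and $k>l$, and let $\eta\in W_p^k$ be closed. Then the integral $\sigma=\int_0^\infty\varphi_t^*\eta\,dt$ converges in $W_p^k$, and
\[
\eta=-d\iota_\xi\sigma,\qquad
|\sigma|(x)\leqslant\int_0^\infty e^{-t}\,|\eta|\bigl(\varphi_t(x)\bigr)\,dt\quad(x\in X).
\]
\end{proposition}

\begin{proof}
One has $(\varphi_t)_*Y_i=\Ad(e^{-t\xi})Y_i=e^{-\lambda_it}Y_i$. Thus $\varphi_t$ has Jacobian $e^{-ht}$, and every smooth function $f$ satisfies
\[
\Vert f\circ\varphi_t\Vert_p=e^{ht/p}\Vert f\Vert_p,\qquad
Y_i(f\circ\varphi_t)=e^{-\lambda_it}\,(Y_if)\circ\varphi_t.
\]
Write $\eta=\sum_If_I\theta_I$ and $\lambda_I=\sum_{i\in I}\lambda_i$. Then
\[
\varphi_t^*\eta=\sum_Ie^{-\lambda_It}\,(f_I\circ\varphi_t)\,\theta_I .
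\]
Each $I$ has more than $l$ elements, so $\lambda_I\geqslant1$ by (\ref{weights}). For $t\geqslant0$ and $m\geqslant0$ we obtain
\[
|\varphi_t^*\eta|\leqslant e^{-t}\,|\eta|\circ\varphi_t,\qquad
\Vert\varphi_t^*\eta\Vert_{p,m}\leqslant e^{-(1-h/p)t}\,\Vert\eta\Vert_{p,m}.
\]
The path $t\mapsto\varphi_t^*\eta$ is continuous in $W_p^k$, by continuity of translations in $L^p$. The second inequality shows that it tends to $0$ and that its integral converges. The first one gives the bound on $|\sigma|$. Finally, since $d\eta=0$, Cartan's formula yields
\[
\varphi_T^*\eta-\eta=d\iota_\xi\int_0^T\varphi_t^*\eta\,dt,
\]
and we let $T\to+\infty$.
\end{proof}

\section{A non-vanishing criterion}\label{s-criterion}

We now integrate forms over the flats $uF$, $u\in K$, all of which contain the origin.

\subsection{Restriction to flats}

Set $J(v)=\prod_{\alpha\in\Phi^+}|\sinh\alpha(v)|^{m_\alpha}$ for $v\in\mathfrak a$. The integration formula in polar coordinates \cite[Chap.~I, Theorem 5.8]{Helgason} states that there is $c>0$ such that, for every measurable $f\geqslant0$ on $X$,
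\begin{equation}\label{polar}
\int_Xf\,d{\rm vol}=c\int_K\int_{\mathfrak a}f(ue^v\cdot o)\,J(v)\,dv\,du.
\end{equation}
It is usually written with the positive chamber $\mathfrak a^+$ in place of $\mathfrak a$. All chambers contribute equally, because the Weyl group preserves $J$ and has representatives in $K$.

\begin{lemma}\label{restriction}
Let $n+1<r<+\infty$. There is $C>0$ such that, for every measurable $f\geqslant0$ on $X$,
\[
\int_K\int_{\mathfrak a}f(ue^v\cdot o)\,dv\,du\leqslant C\,\Vert f\Vert_r.
\]
\end{lemma}

\begin{proof}
Write $f=(fJ^{1/r})\,J^{-1/r}$. By H\"older's inequality and (\ref{polar}), it suffices to show that $J^{-1/(r-1)}$ is integrable on $\mathfrak a$, or equivalently on $\mathfrak a^+$.

The simple roots give linear coordinates $t_i=\alpha_i(v)$ in which $\mathfrak a^+=(0,+\infty)^l$. On $\mathfrak a^+$, bound each positive root from below by one of the simple roots occurring in it. This gives $J(v)\geqslant\prod_i(\sinh t_i)^{n_i}$ with $\sum_in_i=n$. Moreover $n_i\geqslant1$, since $\alpha_i$ itself is a positive root. Therefore
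\[
\int_{\mathfrak a^+}J^{-\frac1{r-1}}\,dt_1\cdots dt_l\leqslant\prod_{i=1}^l\int_0^\infty(\sinh t)^{-\frac{n_i}{r-1}}\,dt.
\]
Each factor is finite, because $0<n_i/(r-1)<1$.
\end{proof}

\subsection{The criterion}

We say that a form $\omega$ \emph{decays exponentially} if $|\omega|(x)\leqslant Me^{-\varepsilon\dist(o,x)}$ for some $M,\varepsilon>0$ and all $x\in X$.

\begin{proposition}\label{criterion}
Let $\omega$ be a smooth $l$-form on $X$ which decays exponentially and satisfies $\int_F\omega\neq0$. Let $n+1<r<+\infty$. Then there is $\delta>0$ such that
\[
\Vert\omega-d\gamma\Vert_r\geqslant\delta
\]
for every smooth $(l-1)$-form $\gamma$ with $\Vert\gamma\Vert_r+\Vert d\gamma\Vert_r<+\infty$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{restriction} to $|\gamma|+|d\gamma|$. For almost every $u\in K$, both $\gamma$ and $d\gamma$ are then integrable on $uF\simeq{\bf R}^l$. Fix such a $u$. Choose $\chi\in C_c^\infty({\bf R}^l)$ equal to $1$ near $0$, and set $\chi_j(v)=\chi(v/j)$. Since $\sup|d\chi_j|\to0$, Stokes' formula gives
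\[
\int_{uF}d\gamma=\lim_{j\to\infty}\int_{uF}\chi_j\,d\gamma=-\lim_{j\to\infty}\int_{uF}d\chi_j\wedge\gamma=0.
\]
By Lemma~\ref{restriction}, applied this time to $|\omega-d\gamma|$, it follows that
\[
\int_K\Bigl|\int_Fu^*\omega\Bigr|\,du
=\int_K\Bigl|\int_Fu^*(\omega-d\gamma)\Bigr|\,du
\leqslant C\,\Vert\omega-d\gamma\Vert_r.
\]
The left-hand side does not depend on $\gamma$, so it remains to see that it is positive. As $K$ fixes $o$, we have $|u^*\omega|(e^v\cdot o)\leqslant Me^{-\varepsilon|v|}$ for all $u\in K$ and $v\in\mathfrak a$. By dominated convergence, the function $u\mapsto\int_Fu^*\omega$ is continuous on $K$. It is non-zero at $u=1$ by assumption.
\end{proof}

\section{Proof of non-vanishing}\label{s-proof}

It remains to find a cocycle which satisfies the criterion. We get it from the vanishing in degree $l+1$.

\begin{proof}[Proof of Theorem \ref{main}{\rm (i)}]
Let $p>h$. Choose a smooth $l$-form $\beta$, supported in a ball $B(o,\rho)$, with $\int_F\beta=1$. Proposition~\ref{primitive}, applied to $\eta=d\beta$, provides $\sigma\in W_p^{l+1}$ such that the form
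\[
\omega=\beta+\iota_\xi\sigma\in W_p^l
\]
is closed.

The restriction of $\sigma$ to $F$ is zero, since its degree exceeds $\dim F$. The field $\xi$ is tangent to $F$, so the restriction of $\iota_\xi\sigma$ to $F$ is zero too. Hence $\int_F\omega=1$.

The flow $\varphi_t$ moves points at speed $|\xi|$. Thus, for $t\geqslant0$, the form $d\beta$ vanishes at $\varphi_t(x)$ unless $t|\xi|\geqslant\dist(o,x)-\rho$. The pointwise bound in Proposition~\ref{primitive} gives
\[
|\sigma|(x)\leqslant e^{-(\dist(o,x)-\rho)/|\xi|}\,\sup|d\beta|,
\]
so $\omega$ decays exponentially.

Suppose that the reduced class of $\omega$ is zero, that is, $d\gamma_j\to\omega$ in $W_p^l$ for some $\gamma_j\in W_p^{l-1}$. Choose a finite $r\geqslant p$ with $r>n+1$. By (\ref{sobolev}), the forms $\gamma_j$ and $d\gamma_j$ are in $L^r$, and $\Vert\omega-d\gamma_j\Vert_r\to0$. This contradicts Proposition~\ref{criterion}. We conclude with Proposition~\ref{comparison}.
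\end{proof}

\appendix

\section{On continuous cohomology and differential forms}\label{appendix}

We deduce Proposition~\ref{comparison} from the following standard form of the van Est isomorphism.

\begin{theorem}\label{vanEst}
Let $G$ be a connected Lie group and $K$ a maximal compact subgroup. Let $V$ be a Banach space with a continuous representation of $G$, and let $V^\infty$ be its Fr\'echet space of smooth vectors. Then ${\rm H}^*_{\rm ct}(G,V)$ is isomorphic, as a graded topological vector space, to the cohomology of the relative Lie algebra complex $\Hom_K(\Lambda^*(\mathfrak g/\mathfrak k),V^\infty)$.
\end{theorem}

See \cite[Chap.~III, \S\S1 and 7]{Gui}. The statement has two parts. First, the inclusion $V^\infty\subset V$ induces a bijection in continuous cohomology \cite{Blanc}. This bijection comes from a continuous map of Fr\'echet complexes, so it is a homeomorphism by the open mapping theorem. The second part is van Est's theorem for the smooth module $V^\infty$ \cite[Chap.~IX, \S5]{BW}, which is stated with its topologies in \cite[Theorem 3.2]{Kyed}.

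\begin{proof}[Proof of Proposition \ref{comparison}]
Take $V=L^p(G)$, and let the enveloping algebra $U(\mathfrak g)$ act by left-invariant differential operators. Then $V^\infty$ is the space of smooth functions $f$ with $Pf\in L^p(G)$ for all $P\in U(\mathfrak g)$, with the semi-norms $\Vert Pf\Vert_p$. Indeed, one inclusion is Sobolev's lemma, and the other follows from $f(ge^{tY})-f(g)=\int_0^t(Yf)(ge^{sY})\,ds$.

To a smooth $k$-form $\omega=\sum_If_I\theta_I$ on $X$, attach the function
\[
\tilde\omega:G\to\Lambda^k(\mathfrak g/\mathfrak k)^*,\qquad\tilde\omega(g)=(g^*\omega)_o .
\]
It satisfies $\tilde\omega(gu)=u^{-1}\cdot\tilde\omega(g)$ for $u\in K$, and its coordinates along $R$ are the $f_I$. This is the usual identification of the de Rham complex of $X$ with $\Hom_K(\Lambda^*(\mathfrak g/\mathfrak k),C^\infty(G))$.

Let $U_m\subset U(\mathfrak g)$ be the finite-dimensional space of operators of order at most $m$. Give it an $\Ad(K)$-invariant norm, and set
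\[
S_m(g)=\sup\bigl\{|(P\tilde\omega)(g)|:P\in U_m,\ \Vert P\Vert\leqslant1\bigr\}.
\]
The complex of Theorem~\ref{vanEst} consists of the forms $\omega$ for which every $\Vert S_m\Vert_{L^p(G)}$ is finite, and these norms define its topology. We compare them with the norms $\Vert\omega\Vert_{p,m}$.

Since $(P\tilde\omega)(gu)=u^{-1}\cdot\bigl((\Ad(u)P)\tilde\omega\bigr)(g)$, the function $S_m$ is right $K$-invariant. So its $L^p$-norms on $G$ and on $X=R$ agree, for a suitable Haar measure on $G$.

Next, $\mathfrak g=\mathfrak r\oplus\mathfrak k$. By the Poincar\'e--Birkhoff--Witt theorem, $U_m$ is spanned by the products $PQ$ of total length at most $m$, where $P$ is a word in the $Y_i$ and $Q$ is a word in a basis of $\mathfrak k$. By $K$-equivariance, $Q\tilde\omega=M_Q\tilde\omega$ for a constant matrix $M_Q$, whence $PQ\tilde\omega=M_QP\tilde\omega$. On $R$, the function $S_m$ is therefore bounded above and below by positive multiples of $\sum_{I,P}|Pf_I|$, where $P$ runs over the words of length at most $m$ in the $Y_i$, with constants independent of $\omega$.

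Thus $\Vert S_m\Vert_{L^p(G)}$ is equivalent to $\Vert\omega\Vert_{p,m}$, and the complex of Theorem~\ref{vanEst} is $W_p^*$, with the same topology.
\end{proof}

\end{document}
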